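\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spann}{span}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainth}{Theorem}
\renewcommand{\themainth}{\Alph{mainth}}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

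\title[A short proof of the structural theorem]{Polyhedral normed spaces: a short proof of the structural theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Bernardi, del R\'{\i}o, Russo, and Somaglia (2026) extended Fonf's structural theorem to incomplete spaces: in a polyhedral normed space with property ($\Delta$), every unit vector lies on an algebraic true face of the ball, and on a true face if the space is (VI)-polyhedral. We prove both assertions at once, by applying one elementary lemma twice. The same lemma also leads to a short proof of their characterisation of the normed spaces that have a locally finite tiling by bounded convex bodies.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Following Klee \cite{Klee}, a normed space is called \emph{polyhedral} when all finite-dimensional sections of its unit ball are polytopes. Much of the theory of polyhedral Banach spaces rests on Fonf's structural theorem \cite{Fonf81, Fonf00} (see \cite{Vesely} for another proof). It says that each point of the sphere of such a space lies on a true face, that is, on a face with non-empty interior in a supporting hyperplane. Without completeness this fails, already for the finitely supported sequences with the $\ell_1$-norm. A substitute was recently found by De Bernardi, del R\'{\i}o, Russo, and Somaglia, whose main theorem is the following (the terminology is explained in Section~\ref{sec: prelim}).

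\begin{mainth}[{\cite[Theorem~A]{DDRS}}]\label{mth: structure}
Let $X$ be a normed space with \textup{($\Delta$)}. If $X$ is \textup{(K)}-polyhedral, every point of $S_X$ lies on an algebraic true face of $B_X$. If $X$ is \textup{(VI)}-polyhedral, every point of $S_X$ lies on a true face of $B_X$.
\end{mainth}

The proof in \cite{DDRS}, the only one known to us, is an induction on the number of extreme points of the set $\D(x)$ of functionals that norm $x$. Each step finds a two-dimensional section with a vertex at $x$, extends an extreme functional of the section to an extreme functional on $X$, and discards it by moving along an edge. The induction relies on a comparison between smooth points, vertices of sections, and algebraic interiors of faces \cite[Proposition~3.1]{DDRS}. Passing to true faces further requires a dual description of (VI)-polyhedrality \cite[Lemma~A.4]{DDRS} and a comparison between interiors relative to the sphere and to a hyperplane.

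The proof in Section~\ref{sec: structure} replaces all of this with one observation: a short step from $x$ in a given direction creates no new norming functionals (Lemma~\ref{lemma: step}). If the direction is generic, a single such step reaches a point with only one norming functional $f$. By the same observation, $f$ remains norming after a second short step in any direction, so it induces an algebraic true face. Under (VI) the length of the second step does not depend on the direction, and the face is a true one. There is no induction, and the only theorems of functional analysis that we use are those of Hahn--Banach, Banach--Alaoglu, and Krein--Milman.

The observation itself is not new. For (VI)-polyhedral spaces it goes back to Durier and Papini \cite[Theorem~3]{DP}, and for a step along an edge it occurs in the induction in \cite{DDRS} (see also \cite[Lemma~1.5]{FLV}). Selecting an exposed subgradient by a small perturbation is a standard device of convex analysis, \emph{cf.} \cite[Theorems~24.6 and~25.6]{Rockafellar}, and true faces of Banach spaces are obtained from smooth points in \cite[Lemma~2]{Vesely}. Our contribution is to combine these ideas so that nothing else is needed.

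In Section~\ref{sec: tiling} we also reprove the principal application of Theorem~\ref{mth: structure}, which extends a result of Fonf \cite{Fonf90} on separable Banach spaces.

\begin{mainth}[{\cite[Theorem~B]{DDRS}}]\label{mth: tiling}
For a normed space, the existence of a locally finite tiling by bounded convex bodies, of a \textup{(VI)}-polyhedral renorming with \textup{($\Delta$)}, and of a \textup{(K)}-polyhedral LFC renorming are equivalent.
\end{mainth}

Here the norm and the tiling are those of \cite{DDRS}, the latter being a variant of Fonf's tiling from \cite{Fonf90}, and what we shorten is the verification. By working with Minkowski functionals and Lemma~\ref{lemma: step}, we avoid the auxiliary symmetrised tiling and the study of $\Delta$-QP points in \cite[Section~4]{DDRS}. For the examples showing that Theorem~\ref{mth: structure} is sharp, which we do not revisit, we refer to \cite[Section~5]{DDRS}.

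\section{Preliminaries and notation}\label{sec: prelim}

All normed spaces are real and non-zero. We write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the dual of $X$, and $\N=\{1,2,\dots\}$. For every $x\neq 0$ we set
\[ \D(x)\coloneqq\{f\in B_{X^*}\colon f(x)=\|x\|\}. \]
This set is non-empty, convex, and $w^*$-compact, and $\D(\lambda x)=\D(x)$ for $\lambda>0$.

\begin{defi}
We shall use four conditions on a normed space $X$.
\begin{enumerate}[leftmargin=4em]
\item[(K)] $B_Y$ is a polytope for each finite-dimensional subspace $Y$ of $X$; equivalently, on each such $Y$ the norm is the maximum of finitely many linear functionals.
\item[(VI)] For each $x\in S_X$, one has $[x,y]\subseteq S_X$ whenever $y\in S_X$ is close enough to $x$.
\item[($\Delta$)] For each $x\in S_X$, the set $\ext\D(x)$ of extreme points of $\D(x)$ is finite.
\item[(LFC)] Each $x\in S_X$ has a neighbourhood on which $\|y\|$ is determined by the values $f_1(y),\dots,f_n(y)$ of finitely many functionals $f_1,\dots,f_n\in X^*$.
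\end{enumerate}
In the first two cases $X$ is said to be (K)\emph{-polyhedral} and (VI)\emph{-polyhedral}, respectively.
\end{defi}

It is known that (VI) implies (K), \cite{DP}, but we do not need this fact.

\begin{defi}
Let $f\in S_{X^*}$. The set $F\coloneqq B_X\cap f^{-1}(1)$ is a \emph{true face} if it has an interior point relative to $f^{-1}(1)$. It is an \emph{algebraic true face} if it has an algebraic interior point relative to $f^{-1}(1)$, namely a point $y$ such that, for each $w\in\ker f$, one has $y+sw\in F$ for all small $s\geq 0$.
\end{defi}

A \emph{boundary} for $X$ is a subset of $B_{X^*}$ that meets every $\D(x)$. Each boundary contains
\[ \B_0\coloneqq\{f\in S_{X^*}\colon \D(y)=\{f\}\text{ for some }y\in S_X\}, \]
the set of $w^*$-exposed points of $B_{X^*}$. When $\B_0$ is itself a boundary, it is called \emph{the minimal boundary}.

Finally, a \emph{convex body} is a closed convex set that has interior points. A \emph{tiling} of $X$ is a cover by convex bodies whose interiors are pairwise disjoint; it is \emph{locally finite} if each point of $X$ has a neighbourhood meeting finitely many tiles. A bounded convex body is a \emph{polytope} if all its finite-dimensional sections are polytopes.

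\section{The structural theorem}\label{sec: structure}

This section contains the entire proof of Theorem~\ref{mth: structure}. We start with the observation announced in the Introduction.

\begin{lemma}\label{lemma: step}
Let $X$ be \textup{(K)}- or \textup{(VI)}-polyhedral, $x\in S_X$, and $v\in B_X$. Then, there is $\delta\in(0,1)$ such that
\[ \D(x+tv)\subseteq\D(x)\qquad\text{for } 0\leq t<\delta. \]
If $X$ is \textup{(VI)}-polyhedral, $\delta$ can be chosen independently of $v$.
\end{lemma}

\begin{proof}
We choose $\delta\in(0,1)$ so that $t\mapsto\|x+tv\|$ is affine on $[0,\delta]$. Under (K) this is possible because the function is the maximum of finitely many affine ones. Under (VI), take $\delta$ such that $[x,z/\|z\|]\subseteq S_X$ whenever $\|z-x\|\leq\delta$. By homogeneity the norm is then affine on $[x,z]$, and this applies to $z=x+\delta v$ for every $v\in B_X$.

Now let $0<s<\delta$ and $g\in\D(x+sv)$. The function $t\mapsto\|x+tv\|-g(x+tv)$ is affine and non-negative on $[0,\delta]$, and it vanishes at the interior point $s$. Hence, it also vanishes at $0$, which means that $g\in\D(x)$.
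\end{proof}

\begin{proof}[Proof of Theorem~\ref{mth: structure}]
Fix $x\in S_X$. By ($\Delta$) and the Krein--Milman theorem, $\D(x)$ is the convex hull of distinct functionals $f_1,\dots,f_n$. As $X$ is not a finite union of proper subspaces, there is $v\in B_X$ at which they take distinct values. If $f$ is the one with the largest value, then
\begin{equation}\label{eq: exposed}
g(v)<f(v)\qquad\text{for all } g\in\D(x)\setminus\{f\}.
\end{equation}
Use Lemma~\ref{lemma: step} to find $t\in(0,1)$ such that $z\coloneqq x+tv$ satisfies $\D(z)\subseteq\D(x)$. For each $g\in\D(z)$ we have
\[ 1+tg(v)=g(z)=\|z\|\geq f(z)=1+tf(v), \]
so $g=f$ by \eqref{eq: exposed}. Thus, $\D(y)=\{f\}$, where $y\coloneqq z/\|z\|$.

Next, apply Lemma~\ref{lemma: step} at $y$. For each $w\in B_X\cap\ker f$ there is $\delta>0$ such that, for $0\leq s<\delta$, we have $\D(y+sw)=\{f\}$, and therefore
\[ \|y+sw\|=f(y+sw)=1. \]
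So, the face $B_X\cap f^{-1}(1)$, which contains $x$, has $y$ as an algebraic interior point. If $X$ is (VI)-polyhedral, $\delta$ does not depend on $w$, and $y$ is an interior point of the face relative to $f^{-1}(1)$.
\end{proof}

\begin{rem}\label{rmk: boundary}
The functional $f$ found above belongs to $\B_0\cap\D(x)$. Hence, under either assumption of Theorem~\ref{mth: structure}, $\B_0$ is a boundary.
\end{rem}

\section{Locally finite tilings}\label{sec: tiling}

We now turn to Theorem~\ref{mth: tiling}, which we prove together with the additional clauses of \cite[Theorem~4.6]{DDRS}. The separation of neighbouring tiles in Step~\ref{step: norm} is a known idea, see \cite[Section~3]{DRS} and \cite[Fact~4.12]{DDRS}. The reduction to finite dimension in Step~\ref{step: LFC} is adapted from \cite[Lemma~4.5]{DDRS}.

\begin{theorem}\label{thm: tiling}
The following properties of a normed space $X$ are equivalent:
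\begin{enumerate}
\item\label{i: tiling} there is a locally finite tiling of $X$ by bounded convex bodies;
\item\label{i: LFC} some equivalent norm on $X$ satisfies \textup{(K)} and \textup{(LFC)};
\item\label{i: VI} some equivalent norm on $X$ satisfies \textup{(VI)} and \textup{($\Delta$)}.
\end{enumerate}
Every tile of a tiling as in \ref{i: tiling} is a polytope. Further, for each norm as in \ref{i: VI} there is such a tiling that has the unit ball among its tiles and, if $\dim X=\infty$, has the same cardinality as the minimal boundary.
\end{theorem}

\begin{proof}
We prove a cycle of three implications and obtain the last two assertions on the way.

\begin{step}\label{step: norm}
\ref{i: tiling}$\implies$\ref{i: LFC}, and all tiles are polytopes.
\end{step}

Let $C$ be any tile. After a translation we have $0\in\inte C$; let $p$ be the Minkowski functional of $C$. Every other tile $E$ is the closure of its interior, so it misses $\inte C$. Thus, by separation, there is $f_E\in X^*$ with $f_E\leq p$ on $X$ and $f_E\geq1$ on $E$. The union of the other tiles contains $X\setminus C$ and is closed, by local finiteness, so it contains $\partial C$. Hence, for each $y\neq0$ the point $y/p(y)$ lies in some tile $E\neq C$, and then $p(y)=f_E(y)$.

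As $y$ ranges in a small neighbourhood of a given $x\neq0$, the points $y/p(y)$ meet only finitely many tiles. So, on this neighbourhood $p$ is the maximum of finitely many of the $f_E$. The same is true on each finite-dimensional subspace $Y$, since finitely many such neighbourhoods cover $S_Y$ and $f_E\leq p$ everywhere. In particular, $C$ is a polytope. Both properties of $p$ pass to the equivalent norm $y\mapsto\max\{p(y),p(-y)\}$, which therefore satisfies (LFC) and (K).

\begin{step}\label{step: LFC}
\ref{i: LFC}$\implies$\ref{i: VI}, with the same norm.
\end{step}

Fix $x\in S_X$ and take $f_1,\dots,f_n$ as in (LFC). We may assume that they are linearly independent, and choose $e_1,\dots,e_n\in X$ with $f_j(e_k)=\delta_{jk}$. The bounded operator $Qv\coloneqq\sum_k f_k(v)e_k$ satisfies $f_j\circ Q=f_j$ for all $j$, so $\|x+v\|=\|x+Qv\|$ for small $v$. On $\spann\{x,e_1,\dots,e_n\}$ the norm is the maximum of finitely many linear functionals, and near $x$ only those equal to $1$ at $x$ matter; call them $g_1,\dots,g_m$. Setting $h_i\coloneqq g_i\circ Q\in X^*$, we find $r>0$ such that
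\begin{equation}\label{eq: local}
\|x+v\|=1+\max_{i}h_i(v)\qquad\text{whenever }\|v\|\leq r.
\end{equation}
If $\|v\|\leq r$ and $x+v\in S_X$, the maximum is $0$, whence $\|x+tv\|=1$ for $0\leq t\leq1$. This proves (VI).

Next, a functional $g\in X^*$ belongs to $\D(x)$ if and only if $g(v)\leq\|x+v\|-1$ for all $v$, and by convexity it suffices to check this for $\|v\|\leq r$. By \eqref{eq: local}, the condition says that $g\leq\max_i h_i$ on $X$. Separation in $(X^*,w^*)$ now gives $\D(x)=\conv\{h_1,\dots,h_m\}$, which proves ($\Delta$).

\begin{step}\label{step: tiling}
\ref{i: VI}$\implies$\ref{i: tiling}, and the last assertion.
\end{step}

Endow $X$ with a norm as in \ref{i: VI}. By Lemma~\ref{lemma: step} and homogeneity, every $x\neq0$ has a bounded neighbourhood $U_x\subseteq X\setminus\{0\}$ such that $\D(y)\subseteq\D(x)$ for all $y\in U_x$. Let $\T$ consist of $B_X$ and of the closed, bounded, convex sets
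\[ T_{n,f}\coloneqq\{y\in X\colon \|y\|\leq f(y),\ n\leq f(y)\leq n+1\}\qquad(n\in\N,\ f\in\B_0). \]
Note that $f$ coincides with the norm on $T_{n,f}$. As $\B_0$ is a boundary (Remark~\ref{rmk: boundary}), $\T$ covers $X$. Given $n$ and $f$, pick $x$ with $\D(x)=\{f\}$ and $\|x\|=n+\frac12$. The norm equals $f$ on $U_x$, so $x\in\inte T_{n,f}$.

Suppose that $T_{n,f}\cap T_{m,g}$ contains a non-empty open set. Then $f=g$, because they agree on this set, and $n=m$, because $f$ is not constant on it. Moreover, $B_X\cap T_{n,f}\subseteq S_X$ has empty interior. Thus, $\T$ is a tiling.

As for local finiteness, $\inte B_X$ is a neighbourhood of $0$ that meets only one tile. If $x\neq0$ and $T_{n,f}$ meets $U_x$, then $n\leq\sup_{y\in U_x}\|y\|$ and $f\in\B_0\cap\D(x)$. Such an $f$ is an extreme point of $\D(x)$: if $\D(z)=\{f\}$ and $f$ is the midpoint of $g,h\in\D(x)$, then $g,h\in\D(z)$, so $g=h=f$. By ($\Delta$), only finitely many tiles meet $U_x$.

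Finally, $\B_0$ separates the points of $X$. So, if $\dim X=\infty$, then $\B_0$ is infinite and $|\T|=|\N\times\B_0|=|\B_0|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DDRS} C.A.~De~Bernardi, H.~del~R\'{\i}o, T.~Russo, and J.~Somaglia, \emph{Polyhedral normed spaces: the structural theorem and locally finite tilings}, arXiv:2609.29279 (2026).

\bibitem{DRS} C.A.~De~Bernardi, T.~Russo, and J.~Somaglia, \emph{Lattice tilings of Hilbert spaces}, arXiv:2505.04267 (2025).

\bibitem{DP} R.~Durier and P.L.~Papini, \emph{Polyhedral norms in an infinite dimensional space}, Rocky Mountain J. Math. \textbf{23} (1993), 863--875.

\bibitem{Fonf81} V.P.~Fonf, \emph{Polyhedral Banach spaces}, Mat. Zametki \textbf{30} (1981), 627--634.

\bibitem{Fonf90} V.P.~Fonf, \emph{Three characterizations of polyhedral Banach spaces}, Ukrainian Math. J. \textbf{42} (1990), 1145--1148.

\bibitem{Fonf00} V.P.~Fonf, \emph{On the boundary of a polyhedral Banach space}, Extracta Math. \textbf{15} (2000), 145--154.

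\bibitem{FLV} V.P.~Fonf, J.~Lindenstrauss, and L.~Vesel\'y, \emph{Best approximation in polyhedral Banach spaces}, J. Approx. Theory \textbf{163} (2011), 1748--1771.

\bibitem{Klee} V.~Klee, \emph{Polyhedral sections of convex bodies}, Acta Math. \textbf{103} (1960), 243--267.

\bibitem{Rockafellar} R.T.~Rockafellar, \emph{Convex analysis}, Princeton University Press, Princeton, NJ, 1970.

\bibitem{Vesely} L.~Vesel\'y, \emph{Boundary of polyhedral spaces: an alternative proof}, Extracta Math. \textbf{15} (2000), 213--217.

\end{thebibliography}

\end{document}
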